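\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf Autodistillation for arbitrary spin:\\[1mm] exact criterion and Bell pairs from particle decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The decay of a spin-1/2 particle is known to be able to raise its spin entanglement with a partner. For any spins and any mixed state, we find a necessary and sufficient condition for some decay of one particle to increase the negativity, as well as the largest gain that a given decay can produce. For spin-1/2 pairs the concurrence grows in fewer than half of the events, whereas for high spins this fraction can approach one. From spin 1 onwards, a parity-conserving decay can turn an unpolarized mixed state into a Bell pair. Purification to a Bell pair takes place in the radiative decays of $B^*\bar B^*$ pairs produced in $e^+e^-$ collisions.
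\end{abstract}

\section{Introduction}

Spin entanglement is now measured at colliders~\cite{ATLAS,CMS}, where the entangled particles are unstable and pass part of their entanglement to their decay products. Aguilar-Saavedra and Casas~\cite{ASC} noticed that, once the momenta of those products are measured, the entanglement may exceed its initial value. They named the effect autodistillation and derived it for pure states of two spin-1/2 particles. For top pairs in polarized $e^+e^-$ collisions, a selection that keeps 3.7\% of the events raises the negativity from 0.248 to 0.298~\cite{closer}. Feng et al.~\cite{Feng} found the effect in mixed states of spin-1/2 baryons, where it requires parity violation. The most complete treatment we know of is that of Chen and Xie~\cite{ChenXie}. For spin-1/2 baryons and their cascades they obtained the exact change of the concurrence and a polarization threshold for a single decay, and showed that there is no amplification for unpolarized pairs.

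These works leave open which states can be autodistilled in general, and how large and how frequent the gain can be. They also leave open whether a decay can distill in the strict sense, producing a Bell pair out of a mixed state. In this Letter we address these questions for arbitrary spins. We bound the post-decay negativity from both sides, which gives an exact criterion for autodistillation by one decay and the optimal gain of every decay. We then prove a probability limit of 1/2 for spin-1/2 pairs. Higher spins evade this limit, need neither polarization nor parity violation, and allow complete purification. In an observed process, $Z_b(10650)\to B^*\bar B^*$, the two decay photons approach a Bell state, although no decay of either meson alone could increase the negativity.

We borrow two ideas. A decay acts as a local filter~\cite{ASC,Feng,ChenXie}, in the sense of Refs.~\cite{Gisin,VDD}. And projections onto two-dimensional subspaces can extract singlets and reveal hidden nonlocality~\cite{Popescu,HHH99,Hirsch}.

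\section{Formalism of decay filters}

Let $A$ and $B$ have non-zero spins $j_A$, $j_B$, spin dimensions $d=2j+1$, and joint density operator $\rho$. For fixed final momenta, the decay amplitudes of $A$ form a matrix $M_A$ from its spin space to the joint spin space of its products. Any number of products is allowed, including cascades. We define
\begin{equation}
E_A = d_A\, \frac{M_A^\dagger M_A}{\tr M_A^\dagger M_A}\,,
\end{equation}
and likewise $E_B$, with $E_B=1$ if $B$ does not decay. By the polar decomposition, $M_A$ is proportional to $E_A^{1/2}$ followed by an isometry on its range. Local isometries do not change entanglement, so the post-decay operator of Ref.~\cite{ASC} can be replaced by
\begin{equation}
\rho' = \frac{1}{D}\,(E_A\otimes E_B)^{1/2}\rho\,(E_A\otimes E_B)^{1/2}\,,\qquad D=\tr\,[\rho\,(E_A\otimes E_B)]\,.
\label{filter}
\end{equation}
Here $D$ is the probability density of the final momenta, relative to that for unpolarized, uncorrelated parents. The normalization of $E_{A,B}$ cancels in $\rho'$. Discarding final spins, or integrating over a region of momenta, cannot raise a convex entanglement monotone above its largest value in that region.

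For a two-body decay along the direction $n$, rotational invariance gives~\cite{JW}
\begin{equation}
E(n)=\sum_{m=-j}^{j} w_m \proj{m,n}\,,
\end{equation}
where $\ket{m,n}$ has spin component $m$ along $n$. The weight $w_m$ is proportional to the sum of the squared helicity amplitudes with $\lambda_1-\lambda_2=m$. Rotational invariance allows any non-negative weights, as the decay into a massive spin-$j$ particle and a scalar shows. We will use three cases.
\begin{itemize}
\item For $t\to Wb$ with $m_b=0$, the two weights are in the ratio $m_t^2/2M_W^2=2.30$, taking $m_t=172.5$ GeV and $M_W=80.4$ GeV.
\item If a boson decays into a spinless particle and a photon, only $w_{\pm1}$ are non-zero. If a fermion decays into a spinless particle and a spin-1/2 one, as in $\Delta\to N\pi$, only $w_{\pm 1/2}$ are non-zero. Parity conservation makes the two weights equal, so that $E$ is proportional to a projector of rank two.
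\item As a test decay we take, with $0<\epsilon<1$,
\begin{equation}
E(n)\propto 1-\epsilon\proj{n}\,,\qquad \ket{n}\equiv\ket{j,n}\,.
\label{test}
\end{equation}
\end{itemize}

\section{Understanding when autodistillation occurs}

Let us split the partial transpose of the initial state into its positive and negative parts,
\begin{equation}
\rho^{T_B}=R-Q\,,\qquad R,Q\geq 0\,,\qquad RQ=0\,.
\end{equation}
The negativity~\cite{VW} is $N=\tr Q$, and we call $N'$ that of $\rho'$. With $\E=E_A\otimes E_B^T$, Eq.~(\ref{filter}) gives $D\rho'^{\,T_B}=\E^{1/2}\rho^{T_B}\E^{1/2}$. Hence $N=0$ implies $N'=0$, and we assume $N>0$. Then $q=Q/N$ is a density operator, and
\begin{equation}
D N'=\max_\Pi\ \tr\,[\Pi\, \E^{1/2}(Q-R)\,\E^{1/2}]\,,
\label{var}
\end{equation}
where the maximum runs over orthogonal projectors. Dropping $R$ and using $\Pi\le 1$, as in the proof that $N$ is a monotone~\cite{VW}, we get $DN'\leq N\tr(q\E)$.

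For a lower bound, let $\E$ be invertible. Let the columns of $U$ be the orthonormal eigenvectors of $q$ with eigenvalues $q_a>0$, so that $U^\dagger(Q-R)U=N\diag(q_a)$. Define
\begin{equation}
G=U^\dagger\E^{-1}U\,,\qquad W=\E^{-1/2}\,U\,G^{-1/2}\,.
\end{equation}
Since $W^\dagger W=1$, we can take $\Pi=WW^\dagger$ in (\ref{var}). This gives
\begin{equation}
\frac{DN'}{N}\geq\sum_a q_a\,(G^{-1})_{aa}\geq\sum_a\frac{q_a}{G_{aa}}\geq\frac{1}{\sum_a q_aG_{aa}}\,,
\end{equation}
where the last two steps are Cauchy--Schwarz inequalities. The last denominator is $\tr(q\E^{-1})$. Therefore, for any spins and any state,
\begin{equation}
\boxed{\ \frac{1}{D\,\tr(q\,\E^{-1})}\ \leq\ \frac{N'}{N}\ \leq\ \frac{\tr(q\,\E)}{D}\ }
\label{main}
\end{equation}
with the upper bound valid also for singular $\E$. The two bounds agree to first order in $\E-1$.

\paragraph{The criterion.}
Suppose that only $A$ decays. The bounds then depend only on the reduced operators $\rho_A=\tr_B\rho$ and $q_A=\tr_Bq$. Define
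\begin{equation}
\Delta=\rho_A-q_A\,.
\end{equation}
If $\Delta=0$, the upper bound equals one for every $E_A$, and no decay increases the negativity.

If $\Delta\neq0$, take the decay (\ref{test}) and write $x=\bra n\rho_A\ket n$, $y=\bra n q_A\ket n$. The lower bound becomes
\begin{equation}
\frac{N'}{N}\geq\frac{1-\epsilon}{(1-\epsilon x)(1-\epsilon+\epsilon y)}\,,
\end{equation}
which exceeds one when $x-y>\epsilon\,x(1-y)$. In particular,
\begin{equation}
\bra n\Delta\ket n>\epsilon\quad\Longrightarrow\quad N'>N\,.
\label{suff}
\end{equation}
The function $\bra n\Delta\ket n$ averages to zero over the sphere, because $\tr\Delta=0$. It does not vanish identically. Indeed, in a stereographic coordinate $\zeta$ we have $\ket n\propto\sum_k\binom{2j}{k}^{1/2}\zeta^k\ket{j-k}$. Up to a positive factor, $\bra n\Delta\ket n$ is thus a polynomial in $\zeta,\bar\zeta$ whose coefficients are non-zero multiples of the entries of $\Delta$. So the function is positive somewhere, and for small $\epsilon$ the condition in (\ref{suff}) holds on an open set of directions. We conclude that

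\medskip\noindent
{\em a state with $N>0$ has its negativity increased, with non-zero probability, by some rotationally invariant decay of $A$ if and only if $q_A\neq\rho_A$.}
\medskip

For a pure state with Schmidt coefficients $s_a$ and $\Sigma=\sum_as_a$, the operator $Q$ has eigenvalues $s_as_b$ on the vectors $(\ket{ab}-\ket{ba})/\sqrt2$, $a<b$. Then $q_A=\diag[s_a(\Sigma-s_a)]/(\Sigma^2-1)$, and $\Delta=0$ exactly when all non-zero $s_a$ are equal. For two qubits this is the exception noted in Ref.~\cite{ASC}.

For mixed states the criterion differs from a condition on the polarization of $A$. Consider, with $0<\eta<1$,
\begin{equation}
\rho=\tfrac12\proj\chi+\tfrac12(1-\eta)\proj{{-}{+}}\,,\qquad \ket\chi=\ket{{+}{+}}+\sqrt\eta\,\ket{{-}{-}}\,.
\end{equation}
Here $A$ is unpolarized. The only negative eigenvalue of $\rho^{T_B}$ has eigenvector $\ket{{+}{-}}-\sqrt\eta\,\ket{{-}{+}}$, so $q_A=\diag(1,\eta)/(1+\eta)\neq\rho_A$. For $E_A=\diag(1+\kappa,1-\kappa)$ with $0<\kappa<1$, the lower bound in (\ref{main}) exceeds one if $\eta<(1-\kappa)/(1+\kappa)$. For a top quark this means $\eta<0.43$. The concurrence decreases in the same events, by Eq.~(\ref{conc}) below, so for mixed states the choice of measure matters.

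\paragraph{Almost all states qualify.}
Consider the open set of states with $\rho>0$, $\det\rho^{T_B}\neq0$ and $N>0$. It has full measure among the states with $N>0$. On it $\Delta$ is real analytic, since no eigenvalue of $\rho^{T_B}$ crosses zero. Invertible filters preserve this set, and also each of its connected components, since they are continuously connected to the identity.

Suppose that $\Delta$ vanished on a whole component. Applying the upper bound to $(\rho,E_A)$ and to $(\rho',E_A^{-1})$ would give $N'=N$ for every invertible $E_A$. This is impossible, because $\rho'$ tends to a product state when $E_A$ tends to a matrix of rank one. The zeros of $\Delta$ therefore have measure zero: {\em almost every state with $N>0$ can be autodistilled.}

\paragraph{The largest gain.}
Now fix the decays and vary the state. For invertible $E_{A,B}$, let $r_{A,B}$ be the ratio of the largest to the smallest eigenvalue. Since $\E$ and $E_A\otimes E_B$ have the same spectrum, Eq.~(\ref{main}) gives $N'/N\leq r_Ar_B$.

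To approach this value, let $\ket0$ and $\ket1$ be orthonormal eigenvectors with the smallest and largest eigenvalue on each side, and take
\begin{equation}
\rho=(1-\delta)\proj{00}+\delta\proj\Psi\,,\qquad\ket\Psi=\tfrac{1}{\sqrt2}(\ket{01}+\ket{10})\,.
\end{equation}
The only negative eigenvalue of $\rho^{T_B}$ comes from the block $\left(\begin{smallmatrix}1-\delta&\delta/2\\ \delta/2&0\end{smallmatrix}\right)$ acting on $\ket{00},\ket{11}$. As $\delta\to0$ we have $\rho\to\proj{00}$ and $q\to\proj{11}$, so both bounds in (\ref{main}) tend to $r_Ar_B$. Hence
\begin{equation}
\sup_\rho\frac{N'}{N}=r_A\,r_B\,.
\label{sup}
\end{equation}
For top pairs this is 2.30 with one decay and 5.30 with both. Pure states reach at most the square roots of these values, again by Eq.~(\ref{conc}).

The singular cases are simple. A filter of rank one leaves a product state. If both filters have rank at least two and one is singular, the gain is unbounded. To see this, mix a product state annihilated by $E_A\otimes E_B$ with a weight $\delta$ of a Bell state in its range. Then $N\leq\delta/2$ by convexity, while $N'>0$ is independent of $\delta$.

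\section{Spin 1/2 versus higher spins}

For spin 1/2, any decay has $E=1+k\cdot\sigma$ with $|k|\leq1$. The concurrence of two such particles changes as~\cite{VDD,ChenXie}
\begin{equation}
\frac{C'}{C}=\frac{g}{D}\,,\qquad g=\sqrt{(1-|k_A|^2)(1-|k_B|^2)}\,.
\label{conc}
\end{equation}
For pure states $N=C/2$, and $D\geq(1-|k_A|)(1-|k_B|)$ gives the square-root bound just quoted.

\paragraph{The probability of amplification.}
For unpolarized, uncorrelated parents, $k_A$ and $k_B$ are independent and isotropic. Their joint distribution $d\mu$ is thus invariant under $k=(k_A,k_B)\to-k$. In the state $\rho$ their distribution is $D(k)\,d\mu$. Now,
\begin{equation}
D(k)+D(-k)=2+2\,\langle k_A\cdot\sigma\otimes k_B\cdot\sigma\rangle\geq2(1-|k_A||k_B|)\geq2g\,,
\label{pair}
\end{equation}
where the last step follows from $(1-|k_A||k_B|)^2-g^2=(|k_A|-|k_B|)^2$. The concurrence grows on the set $\mathcal S=\{k:D(k)<g\}$. For $k\in\mathcal S$, Eq.~(\ref{pair}) implies $D(-k)>g>D(k)$. So $-\mathcal S$ is disjoint from $\mathcal S$, and is strictly more probable unless $\mu(\mathcal S)=0$. It follows that, {\em for two spin-1/2 particles in any state and with any decays or cascades,}
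\begin{equation}
\operatorname{Prob}(C'>C)<\tfrac12\,.
\label{half}
\end{equation}

Let $A$ now have spin $j$, and apply the decay (\ref{test}) to the state
\begin{equation}
\cos\alpha\,\ket{j-1}\ket0+\sin\alpha\,\ket{j}\ket1\,,\qquad0<\alpha<\pi/4\,,
\label{rank2}
\end{equation}
where $\ket0,\ket1$ are orthonormal states of $B$. With $u=\cos^2(\theta/2)$ and $\theta$ the polar angle of $n$, the relevant overlaps are
\begin{equation}
h_1=|\langle n|j-1\rangle|^2=2j\,u^{2j-1}(1-u)\,,\qquad h_2=|\langle n|j\rangle|^2=u^{2j}\,.
\end{equation}
The state stays pure with Schmidt rank two, so that $C=2N=2\sqrt{\det\rho_B}$, with the determinant taken on $\ket0,\ket1$. We find
\begin{equation}
\frac{C'}{C}=\frac{\sqrt{1-\epsilon(h_1+h_2)}}{1-\epsilon(h_1\cos^2\alpha+h_2\sin^2\alpha)}
=1+\frac\epsilon2\,(h_1-h_2)\cos2\alpha+O(\epsilon^2)\,.
\label{gainj}
\end{equation}
We have $h_1>h_2$ for $0<u<2j/(2j+1)$, and the distribution of $u$ becomes uniform as $\epsilon\to0$. By dominated convergence,
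\begin{equation}
\lim_{\epsilon\to0}\operatorname{Prob}(C'>C)=\frac{2j}{2j+1}\,.
\end{equation}
For $j=1/2$ this shows that (\ref{half}) is optimal. For large $j$ nearly all events gain entanglement, although each gains little.

A known decay already exceeds one half. For $\psi(2S)\to\tau^+\tau^-$ the vector coupling gives $E\propto1-\epsilon\proj{0,n}$, with $\epsilon=1-4m_\tau^2/M_\psi^2\simeq0.07$. For the state (\ref{rank2}) with $j=1$, Eq.~(\ref{gainj}) holds with $h_1=\frac12\sin^2\theta$ and $h_2=\cos^2\theta$. As $\alpha\to0$ the condition $C'>C$ becomes $h_1-h_2>\epsilon h_1^2$. It is met for $|\cos\theta|\leq0.56$, a range containing over 55\% of the events, whose density is proportional to $1-\epsilon h_1$.

\paragraph{Bell pairs from unpolarized states.}
Spin-1/2 pairs have three further limitations. If both particles are unpolarized, then $D(k)=D(-k)$ and (\ref{pair}) gives $C'\leq C$~\cite{ChenXie}. A parity-conserving two-body decay has $k=0$ and does not change the entanglement~\cite{Feng}. And a mixed state never becomes a pure entangled one, since the filters either preserve the rank of $\rho$ or leave a product state~\cite{LMP,Kent}.

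All three disappear as soon as one spin exceeds 1/2. Label the particles so that $d_A\geq d_B$, with $d_A\geq3$. Let $\Pi_A$ be the rank-two projector of the parity-conserving decay of Section 2, along $\hat z$. Let $\Pi_B$ be any rank-two projector, and $\Phi$ a Bell state on the ranges of $\Pi_A$ and $\Pi_B$. Consider the following variant of the erasure state of Ref.~\cite{Hirsch},
\begin{equation}
\rho=\frac{2}{d_A}\,\Phi+\frac{1-\Pi_A}{d_A-2}\otimes\left(\frac{1}{d_B}-\frac{\Pi_B}{d_A}\right).
\end{equation}
The second term is a positive product operator, because $d_A\geq d_B$. The partial traces are $\rho_A=1/d_A$ and $\rho_B=1/d_B$, so all vector and tensor polarizations vanish. The decay of $A$ along $\hat z$ removes the second term and leaves $\rho'=\Phi$. Any convex measure that vanishes on separable states is initially at most $2/d_A$ times its final value. Thus {\em an unpolarized mixed state can decay into an exact Bell pair if and only if one of the spins is at least one.}

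\section{Radiative decay amplitudes}

We now turn to a realistic case, two distinguishable vector mesons with total spin one. In a Cartesian polarization basis their states are
\begin{equation}
\ket v=\frac1{\sqrt2}\sum_{ijk}\varepsilon_{ijk}\,v_k\ket{ij}\,,
\end{equation}
with $v$ a complex unit vector. A mixture of them is specified by the matrix $\tau_{kl}=\langle v_kv_l^*\rangle$.

Each meson decays into a pseudoscalar and a photon. If the photon has direction $n$ in the meson rest frame, the amplitude is proportional to $\varepsilon_V\cdot(\varepsilon_\gamma^*\times n)$. Hence $E=\frac32(1-nn^T)$. The photon carries the transverse part of the meson polarization, turned by $90^\circ$, and we absorb this rotation in the labelling of photon states.

Let $n_1,n_2$ be the two photon directions and $c=n_1\cdot n_2$. We use the transverse bases $\{e,f_1\}$ and $\{e,f_2\}$, where $e$ is the unit vector along $n_1\times n_2$ and $f_i=e\times n_i$. For real vectors $a,b$ we have $\langle ab|v\rangle=(a\times b)\cdot v/\sqrt2$. Since $f_1\times e=n_1$, $e\times f_2=-n_2$ and $f_1\times f_2=\sqrt{1-c^2}\,e$, the two decays act as
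\begin{equation}
\ket v\ \longrightarrow\ \frac{3}{2\sqrt2}\left[(n_1\cdot v)\ket{fe}-(n_2\cdot v)\ket{ef}+\sqrt{1-c^2}\,(e\cdot v)\ket{ff}\right].
\label{amp}
\end{equation}
For $n_1=\pm n_2$ the vector $v$ enters only through an overall factor. {\em Collinear photons are therefore in a pure Bell state, whatever the mixture $\tau$.}

Exactly collinear events have zero probability, so we collect all events with $|c|\geq c_0$. For $c<0$ we reverse the sign of $f_2$. These event-dependent bases amount to local rotations and classical communication, which create no entanglement. Averaging (\ref{amp}) over common rotations of $n_1,n_2$ replaces $\tau_{kl}$ by $\delta_{kl}/3$. Integrating next with the measure $dc/2$, we obtain for every $\tau$, in the basis $\{ee,ef,fe,ff\}$,
\begin{equation}
\rho'=\frac{1}{3-m_2}
\begin{pmatrix}0&0&0&0\\0&1&-m_1&0\\0&-m_1&1&0\\0&0&0&1-m_2\end{pmatrix},\qquad
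P=\frac38(1-c_0)(3-m_2)\,.
\label{photons}
\end{equation}
Here $P$ is the fraction of events kept, and $m_1=(1+c_0)/2$, $m_2=(1+c_0+c_0^2)/3$ are the uniform averages of $|c|$ and $c^2$ over the selected range.

From (\ref{photons}) we read off the negativity and the singlet fidelity,
\begin{equation}
N'=\frac{\sqrt{(1-m_2)^2+4m_1^2}-(1-m_2)}{2(3-m_2)}\,,\qquad F=\frac{1+m_1}{3-m_2}\,.
\label{NF}
\end{equation}
The correlation matrix of $\rho'$ is $-\diag(2m_1,2m_1,1+m_2)/(3-m_2)$, with $1+m_2\geq2m_1$. The maximal Clauser--Horne--Shimony--Holt (CHSH) value is $2\sqrt{t_1^2+t_2^2}$, with $t_{1,2}$ the two largest singular values of that matrix~\cite{HHH95}. Thus
\begin{equation}
\mathcal B=\frac{2\sqrt{(1+m_2)^2+4m_1^2}}{3-m_2}\,.
\label{chsh}
\end{equation}

\section{Bell pairs in $e^+e^-$ collisions}

Belle has measured $e^+e^-\to[B^*\bar B^*]^\pm\pi^\mp$ near the $\Upsilon(10860)$ peak, with a cross section of about 9 pb dominated by the $Z_b(10650)$~\cite{Belle16}. This resonance has $J^P=1^+$~\cite{Belle15} and lies at the $B^*\bar B^*$ threshold. The $B^*$ mesons decay almost always into $B\gamma$.

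We treat the $B^*$ as narrow, and keep only S waves in $\Upsilon\to Z_b\pi$ and $Z_b\to B^*\bar B^*$. The meson pair then has total spin one and inherits the polarization of the $\Upsilon$. For unpolarized beams along $\hat z$ this is $\tau_\perp=\diag(1,1,0)/2$. We also consider $\tau_0=\diag(1,1,1)/3$, which describes the same decay of an unpolarized $1^+$ resonance.

For diagonal $\tau$ we have $\rho_A=(1-\tau)/2$. The operator $\rho^{T_B}$ is diagonal and non-negative on the vectors $\ket{ij}$ with $i\neq j$. On $\ket{xx},\ket{yy},\ket{zz}$ it equals
\begin{equation}
-\frac12\begin{pmatrix}0&\tau_z&\tau_y\\ \tau_z&0&\tau_x\\ \tau_y&\tau_x&0\end{pmatrix}.
\end{equation}
In both cases there is one negative eigenvalue. Its eigenvector is $(1,1,\sqrt2)/2$ for $\tau_\perp$ and $(1,1,1)/\sqrt3$ for $\tau_0$. This gives
\begin{align}
\tau_\perp:&\quad N=\sqrt2/4\simeq0.354\,, & q_A&=\rho_A=\diag(1,1,2)/4\,,\notag\\
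\tau_0:&\quad N=1/3\,, & q_A&=\rho_A=\diag(1,1,1)/3\,.
\end{align}
Thus $\Delta=0$, and by symmetry the same holds for the other meson. By the criterion of Section 3, no decay of a single meson can increase the negativity. The two radiative decays together do, as Table~\ref{tab} shows. A selection keeping 7.9\% of the events raises it from 0.354 to 0.431, with unpolarized beams and parity-conserving decays.

\begin{table}[htb]
\centering
\begin{tabular}{ccccc}
$c_0$ & $P$ & $N'$ & $F$ & $\mathcal B$\\ \hline
0.80 & 16.4\% & 0.371 & 0.869 & 2.34\\
0.90 & 7.9\% & 0.431 & 0.930 & 2.57\\
0.98 & 1.5\% & 0.485 & 0.985 & 2.77\\
$\to1$ & $\to0$ & $1/2$ & 1 & $2\sqrt2$
\end{tabular}
\caption{Event fraction, negativity, singlet fidelity and CHSH value of the photon pairs with $|c|\geq c_0$, from Eqs.~(\ref{photons})--(\ref{chsh}).}
\label{tab}
\end{table}

The distillable entanglement also increases. It is at most $\log_2(1+2N)$~\cite{VW}, which is below 0.78 Bell pairs per copy for both meson states. It is at least $H(\rho_A)-H(\rho)$, with $H$ the von Neumann entropy in bits~\cite{DW}. The non-zero eigenvalues of (\ref{photons}) are $(1\pm m_1)/(3-m_2)$ and $(1-m_2)/(3-m_2)$. For $c_0=0.98$ they give $H(\rho')<0.125$, while $H(\rho'_A)>0.999$. The selected photons therefore carry more than 0.87 Bell pairs per copy.

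For $\tau_0$ the decays also activate a CHSH violation. That meson state is the two-particle marginal of the totally antisymmetric state of three spin-1 particles $A,B,B'$. Following Ref.~\cite{TDS}, Bob's second observable can then be moved to $B'$ without changing any correlation with Alice. His two observables now commute, so $\mathcal B\leq2$ for all measurements on the mesons. For the photons at fixed $c$, we set $m_1=|c|$ and $m_2=c^2$ in (\ref{chsh}), and find $\mathcal B>2$ exactly when $c^2>2/3$. By (\ref{photons}), this happens in 15\% of the events.

\section{Discussion}

Whether the decay of one particle can increase the negativity is decided by comparing two operators, its reduced state $\rho_A$ and the reduced negative part $q_A$ of the partial transpose. They differ for almost all states with non-zero negativity. The largest gain of a decay depends only on its extreme weights, Eq.~(\ref{sup}). The need for polarization and parity violation found in earlier work is specific to spin-1/2 parents, and so are the probability limit (\ref{half}) and the impossibility of purification.

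The criterion concerns the negativity and a single decay, chosen among all those allowed by rotational invariance. For a prescribed decay, or for two decays, Eq.~(\ref{main}) provides a necessary condition and a sufficient one, which need not coincide. The $B^*\bar B^*$ example shows that two decays can succeed where each one alone must fail, and an exact criterion for that case remains open.

The $B^*\bar B^*$ predictions are analytic and have no free parameters within the S-wave approximation. Testing them would require polarimetry of photons of about 45 MeV, whose feasibility we have not studied. Equations (\ref{amp})--(\ref{chsh}) apply equally to any other pair of distinguishable vector mesons with total spin one and the same radiative decays, such as $D^*\bar D^*$.

\end{document}
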